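\documentclass[twocolumn,aps]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\claim}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}

\begin{document}

\title{Quantum Walk Games and the Exact Conditions for Simultaneous Play}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The pairs of classical memory-one strategies that can be played simultaneously in a quantum walk game are determined completely. A unitary coin exists if and only if three balance equations hold and two explicit $3\times3$ linear matrix inequalities in two unknowns have a common solution. The search for the phases of the coin is thereby reduced to a convex problem. It follows that the possible opponents of any strategy form a convex set, and that playable pairs depend on five parameters, whereas the conditions proposed earlier leave three. All balanced pairs whose biases are at most $\alpha$ and $\beta$ are playable precisely when $\alpha^2+\beta^2\le1$. An ancilla that leaves the move probabilities intact never helps independent players, although it can help correlated ones.
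\end{abstract}

\maketitle

\section{Introduction}

Quantum walks (QWs) \cite{Kempe} are the coherent counterparts of Markov chains, and an iterated game between players who remember one round is a Markov chain. This makes the QW a natural setting for repeating the quantum games (QGs) of Refs.~\cite{Meyer,Eisert}. Abal, Donangelo and Fort \cite{ADF} built such a model, in which the coin holds the last moves and the positions hold the payoffs. Repeated QGs have since been studied in other protocols \cite{Frackiewicz,Ikeda,Mukhopadhyay}, and interacting walkers with local coins have recently been treated as players \cite{Ahmad}.

The basic question about the model of Ref.~\cite{ADF} is which classical strategies it can accommodate. For sequential moves the answer is given there. For simultaneous moves, six equations are stated as necessary for a real coin, and the complex case is not worked out. The difficulty is that one must decide whether a $4\times4$ transition matrix is \emph{unistochastic}, that is, whether its entries are the squared moduli of the entries of a unitary matrix. In order three, triangle inequalities settle this \cite{AuYeung}. In order four the analogous polygon inequalities suffice for circulant matrices \cite{RKPZ} but not in general, and non-unistochastic matrices come arbitrarily close to the uniform one \cite{Bengtsson}. The ambiguities in the phases have been analyzed \cite{Auberson}, and a given matrix can be tested by a numerical search due to Haagerup \cite{RGZ}. The real and quaternionic versions of the problem are discussed in Ref.~\cite{CD}. To our knowledge, the set of playable pairs of strategies has not been described.

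Here that set is determined, for arbitrary probabilities and phases. Section II recalls the model and fixes the notation. Section III states the criterion, proves it, and derives several explicit consequences, among them a sharp threshold and two corrections to Ref.~\cite{ADF}. Section IV contains our conclusions.

\section{Preliminary concepts}

\subsection{The walk and its coin}

In the model of Ref.~\cite{ADF}, Alice and Bob each own a position on a line and a coin qubit, with $\ket0$ for cooperation (C) and $\ket1$ for defection (D). We number the joint states CC, CD, DC, DD by $i=1,\dots,4$, writing Alice's move first. One round is the unitary
\begin{equation}
U=\Omega\cdot(I\otimes U_c),
\end{equation}
where $U_c$ acts on the two qubits and $\Omega$ shifts the positions by the payoffs $(R,R)$, $(S,T)$, $(T,S)$ or $(P,P)$, according to $i$.

Let $M_{ij}$ be a classical probability of passing from $i$ to $j$. A \emph{coin for $M$} is a unitary $U_c$ with
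\begin{equation}
|\bra jU_c\ket i|^2=M_{ij}.
\end{equation}
Measuring the qubits in every round then reproduces the classical game. The payoffs play no role in this condition, so our results hold for every $2\times2$ game.

We also consider a wider class of implementations. An \emph{assisted coin for $M$} is a unitary on $\mathbb C^4\otimes\mathbb C^d$, with $d$ finite, which takes $\ket i\ket\phi$ to the move $j$ with probability $M_{ij}$ for every ancilla state $\ket\phi$. Such an ancilla never has to be reset between rounds. (Prescribing the probabilities for just one ancilla state is a much weaker requirement \cite{NOS}.) Equivalently, the $(i,j)$ block of $V=U_c^\dagger$ is $\sqrt{M_{ij}}$ times a $d\times d$ unitary. Ordinary coins are the case $d=1$. For any $d$, unitarity forces $M$ to be bistochastic: its columns, like its rows, sum to one.

\subsection{Conditional strategies}

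A memory-one strategy $[p_R,p_S,p_T,p_P]$ lists the probabilities of cooperating after each payoff. Ordered by the joint state, the strategies of Alice and Bob are
\begin{equation}
p=(p_R^A,p_S^A,p_T^A,p_P^A),\quad q=(p_R^B,p_T^B,p_S^B,p_P^B).
\end{equation}
The players choose independently, so row $i$ of $M$ is
\begin{equation}
(p_iq_i,\ p_i\bar q_i,\ \bar p_iq_i,\ \bar p_i\bar q_i),\label{rows}
\end{equation}
with $\bar p_i=1-p_i$ and $\bar q_i=1-q_i$. The pair $(p,q)$ is \emph{playable} if this matrix has a coin. Playability is preserved when $p$ and $q$ are interchanged or the four indices are permuted, since this only permutes columns or rows of $M$.

Put $u_i=2p_i-1$ and $v_i=2q_i-1$. The matrix (\ref{rows}) is bistochastic exactly when
\begin{equation}
\sum_iu_i=\sum_iv_i=\sum_iu_iv_i=0,\label{balance}
\end{equation}
and we then call the pair \emph{balanced}. It is convenient to label the states by the vertices of a tetrahedron,
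\begin{equation}
\begin{aligned}
t_1&=(1,1,1),& t_2&=(1,-1,-1),\\
t_3&=(-1,1,-1),& t_4&=(-1,-1,1),
\end{aligned}
\end{equation}
regarded as column vectors. They satisfy $\sum_it_i=0$, $t_i\cdot t_j=4\delta_{ij}-1$ and $\sum_it_it_i^T=4I$. Define
\begin{equation}
a=\tfrac14\sum_iu_it_i,\qquad b=\tfrac14\sum_iv_it_i .\label{ab}
\end{equation}
For a balanced pair, $u_i=t_i\cdot a$, $v_i=t_i\cdot b$ and $a\cdot b=0$. The three components measure the response to Alice's last move, to Bob's last move and to their agreement. For Alice, the Random strategy $[\frac12,\frac12,\frac12,\frac12]$ has $a=0$, tit-for-tat (TFT) $[1,0,1,0]$ has $a=(0,1,0)$, and Pavlov $[1,0,0,1]$ has $a=(0,0,1)$.

In this notation the six equations of Ref.~\cite{ADF} are
\begin{equation}
(u_i+u_j)(v_i+v_j)=0\qquad(i<j).\label{old}
\end{equation}
For balanced pairs they read $a_1b_1=a_2b_2=a_3b_3=0$. They thus select a three-dimensional part of the five-dimensional set of balanced pairs.

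\section{Conditions for simultaneous play}

Let $\Pi$ be the plane of all $z\in\mathbb R^3$ with $z_1+z_2+z_3=1$. For $z\in\Pi$ define
\begin{align}
G_\pm(z)&=\diag(z)+aa^T\pm\hat a,\label{G}\\
K_\pm(z)&=G_\pm(z)-h_\pm h_\pm^T,\label{K}
\end{align}
where
\begin{equation}
\hat a=\begin{pmatrix}0&a_3&a_2\\a_3&0&a_1\\a_2&a_1&0\end{pmatrix},
\qquad h_\pm=b\pm\hat ab.\label{h}
\end{equation}
We write $K\succeq0$ for positive semidefinite and $K\succ0$ for positive definite. Our main result is the following.

\claim{Theorem 1}{For two memory-one strategies, the following statements are equivalent.
\begin{enumerate}
\item[i.] The pair is playable.
\item[ii.] The pair has an assisted coin.
\item[iii.] The pair is balanced, and some $z\in\Pi$ satisfies
\begin{equation}
K_+(z)\succeq0,\qquad K_-(z)\succeq0.\label{lmi}
\end{equation}
\end{enumerate}}

For instance, Pavlov against TFT has $a=(0,0,1)$ and $b=(1,0,0)$. Then $K_\pm=\diag(z_1-1,z_2-1,z_3+1)$, and $z=(1,1,-1)$ is a solution.

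The proof occupies the next three subsections. The first two apply to any bistochastic $M$, and show that a coin exists when (\ref{lmi}) has a solution at which both matrices are singular. The third uses the independence of the players to remove this non-convex requirement.

\subsection{Coins and quadrilaterals}

Let $M$ be any $4\times4$ bistochastic matrix. Put $p_i^+=M_{i1}+M_{i2}$, $p_i^-=M_{i3}+M_{i4}$ and $u_i=p_i^+-p_i^-$. Define $a$, $\hat a$, $G_\pm$ and $K_\pm$ as above, with $h_\pm$ now determined by
\begin{equation}
\begin{aligned}
t_i\cdot h_+&=2(M_{i1}-M_{i2}),\\
t_i\cdot h_-&=2(M_{i3}-M_{i4}).
\end{aligned}\label{hgen}
\end{equation}
Since $\hat a=\frac14\sum_iu_it_it_i^T$, this agrees with (\ref{h}) for a balanced pair of strategies. The same expression for $\hat a$ gives $t_i^T\hat at_i=2u_i$, and $t_i^T\hat at_j=-u_i-u_j$ for $i\ne j$. Using $2p_i^\pm=1\pm u_i$, we obtain
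\begin{align}
t_i^TG_\pm(z)t_i&=4(p_i^\pm)^2,\label{sides}\\
4p_i^\pm p_j^\pm+t_i^TG_\pm(z)t_j&=2(z_k+u_iu_j).\label{cross}
\end{align}
In (\ref{cross}), $i\neq j$ and $k$ is the only coordinate in which $t_i$ and $t_j$ agree. Its right-hand side is the same for both signs.

By a \emph{quadrilateral} we mean four vectors $e_i$ in a Euclidean space with $\sum_ie_i=0$. One with side lengths $\ell_i\ge0$ exists exactly when the polygon inequalities
\begin{equation}
2\ell_i\le\ell_1+\ell_2+\ell_3+\ell_4\qquad(i=1,\dots,4)\label{polygon}
\end{equation}
hold. Its \emph{shape} is the matrix $\Sigma=\frac14\sum_{i,j}(e_i\cdot e_j)t_it_j^T$, which is characterized by
\begin{equation}
t_i^T\Sigma\,t_j=4\,e_i\cdot e_j.
\end{equation}
A shape is positive semidefinite, and its rank is the dimension spanned by the $e_i$. Conversely, every $\Sigma\succeq0$ is the shape of $e_i=\frac12\Sigma^{1/2}t_i$.

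The four numbers $t_i^T\Sigma t_i$ determine the trace and the off-diagonal entries of a symmetric matrix, and nothing else. By (\ref{sides}), the shapes of quadrilaterals with sides $p_i^\pm$ are therefore exactly the positive semidefinite matrices of the form $G_\pm(z)$, $z\in\Pi$.

Quadrilaterals arise from coins through the correspondence between frames and polygons of Hausmann and Knutson \cite{HK}. Let $\mathbb F$ be $\mathbb R$, $\mathbb C$ or the quaternions $\mathbb H$, viewed as a Euclidean space of dimension 1, 2 or 4. The Bloch vector of a row $w=(\mu,\nu)\in\mathbb F^2$ is
\begin{equation}
e(w)=\left(|\mu|^2-|\nu|^2,\ 2\mu^\dagger\nu\right)\in\mathbb R\oplus\mathbb F,
\end{equation}
and every vector of $\mathbb R\oplus\mathbb F$ is of this form. Expanding the squares gives $|e(w)|=|w|^2$ and
\begin{equation}
2|w\,w'^\dagger|^2=|w|^2|w'|^2+e(w)\cdot e(w').\label{bloch}
\end{equation}
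The expansion uses only that the norm is multiplicative and the real part of a product is cyclic. It therefore also holds when the entries are multiples of $d\times d$ unitaries, with the scalar product $d^{-1}\mathrm{Re}\,\mathrm{tr}\,X^\dagger Y$. A $4\times2$ matrix with $\sum_i|w_i|^2=2$ has orthonormal columns if and only if the Bloch vectors of its rows sum to zero.

\claim{Lemma 1}{Let $(W_+\ W_-)$ be a unitary $4\times4$ matrix with entries of any of these kinds, split into two pairs of columns. Suppose that the rows of $W_\pm$ have squared norms $p_i^\pm$. Then their Bloch vectors form quadrilaterals of shapes $G_+(z)$ and $G_-(z)$, with the same $z\in\Pi$.}

Indeed, the two quadrilaterals have sides $p_i^\pm$, so their shapes are $G_\pm(z^\pm)$ for some $z^\pm\in\Pi$. By (\ref{cross}) and (\ref{bloch}), the $(i,j)$ entry of $W_\pm W_\pm^\dagger$ has squared norm $(z_k^\pm+u_iu_j)/4$ for $i\ne j$. Since $W_+W_+^\dagger+W_-W_-^\dagger=I$, these two entries are opposite. Hence $z^+=z^-$.

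\claim{Lemma 2}{For $z\in\Pi$, $\det G_+(z)=\det G_-(z)$. Moreover, $G_+(z)\succeq0$ if and only if $G_-(z)\succeq0$.}

This is the Regge symmetry of Euclidean tetrahedra \cite{PR,AI} in our coordinates; see also Ref.~\cite{Boalch} for a matrix interpretation of that symmetry. A direct proof is short. With $g_1=a_2a_3\pm a_1$, and $g_2,g_3$ defined cyclically,
$$
\det G_\pm=\prod_k(z_k+a_k^2)+2g_1g_2g_3-\sum_k(z_k+a_k^2)g_k^2 .
$$
The terms that depend on the sign add up to $\pm2a_1a_2a_3(1-\sum_kz_k)=0$. Next, if $G_+(z)\succeq0$, realize it by a quadrilateral in $\mathbb R\oplus\mathbb C$. Rows with these Bloch vectors form a matrix $W_+$ with orthonormal columns. Complete it to a unitary matrix. By Lemma 1, $G_-(z)$ is a shape, so $G_-(z)\succeq0$. The converse is proved in the same way.

\subsection{Games with correlated moves}

\claim{Proposition}{A bistochastic $4\times4$ matrix has an assisted coin if and only if (\ref{lmi}) has a solution in $\Pi$, and then $d=2$ suffices. It has a coin if and only if there is a solution at which both $K_\pm$ have rank at most two. It has a real coin if and only if there is one at which both have rank at most one.}

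To prove necessity, apply Lemma 1 to $V=U_c^\dagger$. The Bloch vectors have the form
\begin{equation}
e_i^+=(M_{i1}-M_{i2},\zeta_i^+),\quad e_i^-=(M_{i3}-M_{i4},\zeta_i^-).\label{split}
\end{equation}
By (\ref{hgen}), their first components contribute $h_\pm h_\pm^T$ to the shapes $G_\pm(z)$. Thus $K_\pm(z)$ is the shape of the quadrilateral $(\zeta_i^\pm)$, and is positive semidefinite. For an ordinary coin the $\zeta_i^\pm$ lie in $\mathbb C$, and for a real one they lie in $\mathbb R$. This gives the bounds on the rank.

For sufficiency, take $\mathbb F=\mathbb R$, $\mathbb C$ or $\mathbb H$ according to whether the bound on the ranks is one, two or three. Choose quadrilaterals $(\zeta_i^\pm)$ in $\mathbb F$ with shapes $K_\pm(z)$. The vectors (\ref{split}) then form quadrilaterals with shapes $G_\pm(z)$. Let $W_+$ have rows with Bloch vectors $e_i^+$. Its columns are orthonormal, and its entries have squared moduli $M_{i1}$ and $M_{i2}$.

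Complete $W_+$ to a unitary matrix $(W_+\ W')$ over $\mathbb F$, and let $w_i'$ be the rows of $W'$. By Lemma 1, the vectors $e(w_i')$ have the same scalar products as the $e_i^-$. They are thus the images of the $e_i^-$ under an orthogonal map of $\mathbb R\oplus\mathbb F$. The image $f$ of $(1,0)$ under this map is a unit vector with
$$
f\cdot e(w_i')=M_{i3}-M_{i4}.
$$
Let $y_\pm$ be unit rows with Bloch vectors $\pm f$. By (\ref{bloch}) they are orthogonal, and
$$
|w_i'y_\pm^\dagger|^2=\tfrac12\left[p_i^-\pm(M_{i3}-M_{i4})\right],
$$
which equals $M_{i3}$ or $M_{i4}$. Hence
\begin{equation}
V=\left(W_+\ \ W'y_+^\dagger\ \ W'y_-^\dagger\right)\label{construct}
\end{equation}
is unitary and has the required moduli. When $\mathbb F=\mathbb H$, writing each quaternion as a multiple of an $SU(2)$ matrix gives an assisted coin with $d=2$. This proves the Proposition.

For correlated moves the rank condition cannot be dropped. Let the first row of $M$ be $(\frac13,0,\frac13,\frac13)$ and let the other three be $(\frac29,\frac13,\frac29,\frac29)$. This is one of the facet centers considered in Ref.~\cite{Bengtsson}. Here $a=-t_1/9$, $h_+=2t_1/9$ and $h_-=0$, so
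\begin{align*}
K_+&=\diag(z)+\tfrac19I-\tfrac4{27}t_1t_1^T,\\
K_-&=\diag(z)-\tfrac19I+\tfrac{10}{81}t_1t_1^T .
\end{align*}
Because $t_1^TK_+t_1=0$, positivity requires $K_+t_1=0$, that is, $z=(\frac13,\frac13,\frac13)$. At this point $K_+\succeq0$ and $K_-\succ0$. The matrix therefore has an assisted coin but no ordinary one.

\subsection{Independent players}

We can now prove Theorem 1. Statement (i) trivially implies (ii), and (ii) implies (iii) by the Proposition. Assume (iii), and suppose that the pair is not playable. Then there is no solution of (\ref{lmi}) at which both matrices are singular. We reach a contradiction in four steps.

\emph{Step 1: one region lies inside the other.} The sets
$$
\mc O_\pm=\{z\in\Pi:\ K_\pm(z)\succeq0\}
$$
are closed and convex. They are bounded, because each $z_k$ is bounded below on them. Their intersection $\mc O$ is not empty. Its boundary $\partial\mc O$ in the plane $\Pi$ is a point, a segment or a closed curve, and so is connected.

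At each point of $\partial\mc O$ at least one of $K_\pm$ is singular, and hence exactly one. The two alternatives define disjoint closed sets, so the same one holds on all of $\partial\mc O$. Replacing $p$ by $\bar p$ preserves balance and playability and interchanges $K_+$ and $K_-$. We may thus assume that $K_-\succ0$ on $\partial\mc O$, and then on its convex hull $\mc O$. Now $\mc O$ is both open and closed in the connected set $\mc O_+$, so $\mc O=\mc O_+$. Since $G_-\succeq K_-$, Lemma 2 gives
\begin{equation}
G_-\succ0\quad\mbox{and}\quad\det G_+>0\quad\mbox{on }\mc O_+.\label{nondeg}
\end{equation}

Consider the function $\Phi=\det K_--\det K_+$. As $K_+$ is singular on $\partial\mc O_+$, while $K_-\succ0$ there,
\begin{equation}
\Phi>0\quad\mbox{on }\partial\mc O_+.\label{positive}
\end{equation}
The identity $\det(G-\lambda hh^T)=\det G-\lambda h^T\adj(G)h$ and Lemma 2 show that
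\begin{equation}
\Phi=h_+^T\adj(G_+)h_+-h_-^T\adj(G_-)h_- .\label{Phi}
\end{equation}
Thus $\Phi$ is a polynomial of degree at most two on $\Pi$. It also follows that $b\ne0$, since otherwise $\Phi$ would vanish identically.

\emph{Step 2: a point of $\mc O_+$ where $\Phi\le0$.} Choose $m$ with $|v_m|$ largest, and put $\lambda_0=1/v_m^2\ge1$. For $0\le\lambda\le\lambda_0$ let
$$
K_\pm(z,\lambda)=G_\pm(z)-\lambda h_\pm h_\pm^T.
$$
For the product rows (\ref{rows}), eq.~(\ref{hgen}) reads $t_i\cdot h_\pm=2p_i^\pm v_i$. Together with (\ref{sides}) and (\ref{Phi}), this gives
\begin{gather}
t_i^TK_\pm(z,\lambda)t_i=4(p_i^\pm)^2(1-\lambda v_i^2),\label{scaled}\\
\det K_-(z,\lambda)-\det K_+(z,\lambda)=\lambda\,\Phi(z).\label{detdiff}
\end{gather}
By the argument of Section III\,A, the positive semidefinite matrices $K_+(z,\lambda)$, $z\in\Pi$, are exactly the shapes of the quadrilaterals with sides
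$$
\ell_i(\lambda)=p_i\sqrt{1-\lambda v_i^2}.
$$

Call $\lambda$ \emph{flat} if $\sum_i\pm\ell_i(\lambda)=0$ for some choice of the four signs. In that case one of these quadrilaterals lies on a line. Its shape is $rr^T$ for some $r\in\mathbb R^3$, so there is a $z\in\Pi$ with
\begin{equation}
G_+(z)=rr^T+\lambda h_+h_+^T.\label{flat}
\end{equation}
This matrix is singular, and (\ref{nondeg}) gives $z\notin\mc O_+$. If $\lambda\ge1$, however, (\ref{flat}) implies $K_+(z)\succeq0$. Hence no $\lambda\in[1,\lambda_0]$ is flat.

The lengths $\ell_i(1)$ satisfy (\ref{polygon}), because $\mc O_+$ is not empty. None of these inequalities becomes an equality on $[1,\lambda_0]$, so by continuity they hold at $\lambda_0$. There is then a $z'\in\Pi$ with $K_+(z',\lambda_0)\succeq0$, and $z'\in\mc O_+$ since $\lambda_0\ge1$.

By (\ref{scaled}), $t_m^TK_\pm(z',\lambda_0)t_m=0$ for both signs. Thus $K_+(z',\lambda_0)$ is singular, and $K_-(z',\lambda_0)$ has an eigenvalue $\le0$. The other two eigenvalues of the latter are positive, because its quadratic form agrees with that of $G_-(z')\succ0$ on the vectors orthogonal to $h_-$. Its determinant is therefore $\le0$, and (\ref{detdiff}) gives $\Phi(z')\le0$.

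\emph{Step 3: a point outside $\mc O_+$ where $\Phi\le0$.} We first show that some $\lambda\in[0,\lambda_0]$ is flat. If not, each signed sum of the $\ell_i$ has a constant, nonzero sign on this interval. Take $j\ne m$, and let $k,n$ be the remaining indices. The two sums
$$
\pm\ell_m+\ell_j-\ell_k-\ell_n
$$
coincide at $\lambda_0$, where $\ell_m=0$, so they have the same sign at $\lambda=0$. There they equal $u_m+u_j$ and $2p_j-2$, and the second is not positive. Hence $u_m+u_j<0$ for every $j\ne m$.

By the choice of $m$, the three numbers $v_m(v_m+v_j)$ are nonnegative, and their sum is $2v_m^2>0$. Consequently
$$
0>v_m\sum_{j\ne m}(u_m+u_j)(v_m+v_j)=v_m\sum_iu_iv_i,
$$
where the equality uses $\sum_iu_i=\sum_iv_i=0$. This contradicts (\ref{balance}).

A flat $\lambda$ thus exists, and with it a point $z''\notin\mc O_+$ satisfying (\ref{flat}). The matrix $K_+(z'')=rr^T+(\lambda-1)h_+h_+^T$ is singular. By Lemma 2, $G_-(z'')$ is singular and positive semidefinite, so its adjugate is positive semidefinite as well. Therefore
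$$
\Phi(z'')=\det K_-(z'')=-h_-^T\adj(G_-(z''))h_-\le0 .
$$

\emph{Step 4: no quadratic polynomial behaves in this way.} If $\Phi$ is convex, then $\Phi\le0$ on the segment from $z'$ to $z''$. This segment meets $\partial\mc O_+$, contrary to (\ref{positive}). If $\Phi$ is not convex then, having degree two, it is concave along all lines of some direction. On the line of that direction through $z'$, the point $z'$ lies between points of $\partial\mc O_+$. Then (\ref{positive}) gives $\Phi(z')>0$, contrary to Step 2.

This proves Theorem 1. Whenever (\ref{lmi}) is solvable, one of its solutions lies on both the conic $\Phi=0$ and the cubic $\det K_+=0$, and (\ref{construct}) turns that solution into a coin.

\subsection{The set of playable pairs}

\claim{Corollary}{A strategy $p$ has a playable opponent if and only if $\sum_ip_i=2$. Its opponents then form a convex set, which contains Random and is symmetric under $q\to\bar q$.}

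The condition $\sum_ip_i=2$ is part of (\ref{balance}). Suppose it holds. By taking a Schur complement, (\ref{lmi}) becomes
\begin{equation}
\begin{pmatrix}G_\pm(z)&(I\pm\hat a)b\\ b^T(I\pm\hat a)&1\end{pmatrix}\succeq0 .
\end{equation}
For fixed $p$, these matrices and the balance equations are affine in $(z,q)$. The solutions form a convex set, and so do their projections on $q$. The symmetry is $b\to-b$. For $b=0$ we have $K_\pm=G_\pm$. A quadrilateral with sides $p_i\le1$ and perimeter 2 exists, and Lemma 2 then supplies a solution of (\ref{lmi}).

In particular, TFT can meet Random, although Table~I of Ref.~\cite{ADF} lists this pair as not unitary. A coin for it swaps the two qubits and then applies a Hadamard gate to Bob's.

\subsubsection*{Two families in closed form}

Suppose first that $a$ has at most one nonzero component. Then \emph{every balanced pair is playable}. For $a=0$ this is the Corollary with the players interchanged. If $a_k\neq0$, balance gives $b_k=0$. Group the states in two pairs according to the $k$th coordinate of $t_i$. Then $p$ takes complementary constant values on the two pairs, and $q_i+q_j=1$ within each pair. The rows of $V$ can be taken to be a product basis
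$$
\ket\phi\ket\chi,\quad\ket\phi\ket{\chi^\perp},\quad
\ket{\phi^\perp}\ket\eta,\quad\ket{\phi^\perp}\ket{\eta^\perp}.
$$
The same holds if $b$ has at most one nonzero component. Together, these are exactly the balanced solutions of (\ref{old}). Table~\ref{tab} lists the resulting opponents of three standard strategies.

\begin{table}
\begin{tabular}{|l|c|}
\hline
Alice & All playable strategies of Bob\\\hline
Random & $p_R+p_S+p_T+p_P=2$\\
Pavlov & $p_R+p_P=p_S+p_T=1$\\
TFT & $p_R+p_S=p_T+p_P=1$\\\hline
\end{tabular}
\caption{\small Complete sets of opponents in the simultaneous game.}\label{tab}
\end{table}

Suppose next that $a_3=b_3=0$, which means that both strategies are unchanged when the labels C and D are exchanged. Then $u=(u_1,u_2,-u_2,-u_1)$, likewise for $v$, and balance reads $u_1v_1+u_2v_2=0$. With $J=\diag(1,1,-1)$ one has $K_-=JK_+J$, so (\ref{lmi}) is solvable exactly when $\mc O_+$ is not empty.

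Put $\sigma_i=\sqrt{1-v_i^2}$. The sides $\ell_i(1)$ are $\frac12(1\pm u_1)\sigma_1$ and $\frac12(1\pm u_2)\sigma_2$. The inequalities (\ref{polygon}) reduce to $|u_1|\sigma_1\le\sigma_2$ and $|u_2|\sigma_2\le\sigma_1$. Squaring, we find that such a balanced pair is playable if and only if
\begin{equation}
\max\left(u_1^2+v_2^2,\ u_2^2+v_1^2\right)\le1+u_1^2v_1^2 .\label{closed}
\end{equation}

This family shows that (\ref{old}) is not necessary even for real coins. The strategies $p=(\frac45,\frac12,\frac12,\frac15)$ and $q=(\frac12,\frac9{10},\frac1{10},\frac12)$ have $(u_1+u_2)(v_1+v_2)=\frac{12}{25}$. Yet they are realized by the orthogonal matrix
$$
V=\frac1{\sqrt{20}}\begin{pmatrix}
2\sqrt2&2\sqrt2&\sqrt2&\sqrt2\\
3&-1&-3&-1\\
-1&3&-1&-3\\
\sqrt2&-\sqrt2&2\sqrt2&-2\sqrt2
\end{pmatrix}.
$$

\subsubsection*{A sharp threshold}

Call $\max_i|2p_i-1|$ the \emph{bias} of a strategy. Convexity allows us to pass from the two families above to arbitrary balanced pairs.

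\claim{Theorem 2}{Let $0\le\alpha,\beta\le1$. Every balanced pair in which Alice's bias is at most $\alpha$ and Bob's is at most $\beta$ is playable if and only if
\begin{equation}
\alpha^2+\beta^2\le1 .\label{threshold}
\end{equation}}

Necessity follows from (\ref{closed}) with $u=(\alpha,0,0,-\alpha)$ and $v=(0,\beta,-\beta,0)$.

For sufficiency, note that the two biases are $\|a\|_1=\sum_k|a_k|$ and $\|b\|_1$. We may assume $a\ne0$ and $b\neq0$. The vectors orthogonal to $a$ with $\|b\|_1\le\beta$ form a plane section of an octahedron. Each vertex of the section lies on an edge of the octahedron, and so has a vanishing component. By the Corollary it is enough to treat these vertices. Permuting the states $2,3,4$ permutes the components, so we may take $b_3=0$. If $b_1b_2=0$, the pair belongs to the first family.

Otherwise keep $b$ fixed and apply the Corollary to Alice. The vectors orthogonal to $b$ with $\|a\|_1\le\alpha$ form a rhombus. Two of its vertices are $(0,0,\pm\alpha)$, which belong to the first family. The other two are multiples of $(b_2,-b_1,0)$ and belong to the second. For them, the left side of (\ref{closed}) is at most $\alpha^2+\beta^2\le1$. All four vertices are playable against $b$, and hence so is the whole rhombus. This proves Theorem 2.

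Thus balance is the only condition when all eight probabilities lie between $\sin^2\frac\pi8\simeq0.146$ and $\cos^2\frac\pi8\simeq0.854$. In particular, the playable pairs form a five-dimensional set.

The threshold can also be read in terms of mistakes. If a player's intended move is reversed with probability $\epsilon$, the vector $a$ or $b$ is multiplied by $1-2\epsilon$. By the Corollary, such errors never destroy playability. By Theorem 2, they make every balanced pair playable exactly when $(1-2\epsilon_A)^2+(1-2\epsilon_B)^2\le1$.

\subsubsection*{An example beyond the polygon inequalities}

The usual test for unistochasticity applies (\ref{polygon}) to the lengths $\sqrt{M_{ij}M_{ik}}$ for each pair of columns $j,k$, and similarly to each pair of rows \cite{AuYeung,RKPZ}. It cannot replace (\ref{lmi}), even for independent players. Consider the balanced pair
$$
p=\tfrac18(7,3,3,3),\qquad q=(0.5,\ 0.89,\ 0.15,\ 0.46).
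$$
Substitution shows that all twelve tests are passed. The two closest are those for columns $1,2$ and rows $1,2$. They read $\sigma_2+\sigma_3+\sigma_4\ge\frac73$ and $(1+\sqrt{5/21})(1+\sqrt{11/89})\ge2$, and their left sides exceed $2.336$ and $2.01$.

Here $a=\frac14(1,1,1)$, $b=(0.39,-0.35,-0.04)$, $h_+=\frac34b$ and $h_-=\frac54b$. If $K_+(z)\succeq0$, its $k$th diagonal entry is
$$
|\zeta_1^++\zeta_{k+1}^+|^2\ge(7-3\sigma_{k+1})^2/64 .
$$
This gives $z_k\ge(27-21\sigma_{k+1})/32$, so $z_1>0.432$ and $z_2>0.374$. For $y=(3,4,5)$ we then have
$$
y^TK_-(z)y<10.22-16z_1-9z_2<0 .
$$
The pair has no coin, assisted or not.

\section{Concluding Remarks}

We have given a necessary and sufficient condition for two memory-one strategies to be played simultaneously in the quantum walk game of Ref.~\cite{ADF}, together with a construction of the coin. The three equations $a_kb_k=0$ are replaced by the single equation $a\cdot b=0$ and the convex condition (\ref{lmi}). The latter holds automatically within the sharp bound (\ref{threshold}).

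The absence of a rank condition is due to the independence of the players. For correlated moves, (\ref{lmi}) characterizes the transition matrices that can be realized with quaternionic amplitudes, or with one auxiliary qubit, and some of these have no complex coin. For independent moves, neither resource adds a single pair of strategies.

Our argument relies on the unknown $z$ ranging over a plane, and does not extend directly to more players or longer memories. We have also not addressed payoffs or equilibria. These depend on the phases of the coin and on the initial state, and can now be studied over the full set of playable pairs.

\end{document}
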